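\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\porb}{\pi^{\mathrm{orb}}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\bl}{\bar{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmC}{Theorem~\ref{thcox}}
\newtheorem*{thmR}{Theorem~\ref{threal}}
\newtheorem*{thmG}{Theorem~\ref{thgrp}}

\newcommand{\Pf}{\noindent {\bf Proof: }}
\newcommand{\Rmk}{\noindent {\bf Remark: }}
\newcommand{\Prob}{\noindent {\bf Problem: }}

\begin{document}
\title[Seifert fibred $2$-knots and projective planes]{Seifert fibred
$2$-knots and projective planes from Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a disc with reflector boundary and two cone points can be the
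base of a Seifert fibred $2$-knot manifold, settling a case left open by
Hillman and Howie. We also determine the Montesinos knots for which
Miyazawa's construction gives a topologically unknotted projective plane.
Both results come from the collapse of Coxeter's groups $(2,a,b;d)$.
\end{abstract}

\maketitle

\section{Introduction}

Surgery on a locally flat $2$-knot in $S^4$ produces a closed $4$-manifold,
called a {\em $2$-knot manifold}. Its fundamental group is the knot group
and so has {\em weight one}, that is, it is the normal closure of one
element. If the manifold is Seifert fibred over a $2$-orbifold $B$, then
$\porb(B)$ has weight one too. Hillman and Howie~\cite{HH} used this to
restrict the aspherical orbifolds that can occur. In particular, if $B$ has
a reflector curve, it is a disc
$\D(c_1,\dots,c_p,\bar d_1,\dots,\bar d_q)$ with $p \leq 2$. Here the $c_i$
are the orders of the cone points and the $d_j$ are those of the corner
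points.

The discs for which they found a normal generator all have $p \leq 1$, and
they left open whether $p=2$ is possible. Hillman~\cite{H} later realized
the families known to have weight one by $2$-knots, and discussed what would
be needed to show that there are no others. We prove that $p=2$ does occur.

\begin{theorem} \label{thknot}
Each of the following orbifolds has a group of weight one and is the base
of infinitely many Seifert fibred $2$-knot manifolds.
\begin{itemize}
\item $\D(a,b)$, with $a,b \geq 3$ odd and coprime.
\item $\D(a,3,\bar 2)$ and $\D(a,3,\bar 3)$, with $a \geq 5$ prime to $6$.
\item $\D(3,5,\bar d)$, with $d \geq 2$ not divisible by $15$.
\item $\D(5,7,\bar 2)$.
\end{itemize}
Among aspherical discs without corner points, only those in the first
family are bases of Seifert fibred $2$-knot manifolds.
\end{theorem}

The groups behind this theorem also answer a question about projective
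planes. For a knot $K \subset S^3$, let $P(K) \subset S^4$ be the connected
sum of the roll spin of $K$ with an unknotted projective plane.
Miyazawa~\cite{Mi} discovered that, for the $(-2,3,7)$ pretzel knot, $P(K)$
is topologically unknotted but smoothly knotted. To find further examples
of this kind, one has to know when $P(K)$ is topologically unknotted. Write
$K(p,q,r)$ for the Montesinos knot whose double branched cover is the
Brieskorn homology sphere $\Sigma(p,q,r)$. We do not distinguish a knot
from its mirror image.

\begin{theorem} \label{thplane}
Let $K$ be a non-trivial Montesinos knot. Then $P(K)$ is topologically
unknotted if and only if one of the following holds.
\begin{itemize}
\item $K = K(2,3,q)$, with $q \geq 5$ prime to $6$.
\item $K = K(2,5,7)$.
\end{itemize}
\end{theorem}

Miyazawa's knot is $K(2,3,7)$, and the extension to the family $K(2,3,q)$
is due to Kuhrman~\cite{K}. What Theorem~\ref{thplane} adds is the example
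$K(2,5,7)$ and the completeness of the list, with no restriction on the
number of tangles.

Two limitations should be pointed out. First, our conclusions are
topological. The $2$-knots we construct are smooth in homotopy $4$-spheres
which we do not identify, and we say nothing about the smooth type of
$P(K(2,5,7))$. Second, Theorem~\ref{thknot} does not finish the
classification of bases with corner points. What remains is the following.

\vspace{12pt}

\Prob Determine all the discs $\D(a,b,\bar d_1,\dots,\bar d_q)$ whose group
has weight one. Is there an example with $q \geq 2$?

\vspace{12pt}

Both theorems depend on the groups
$$C_k(a,b;d) = \langle r,S \mid r^2,\ S^b,\ (rS)^a,\ (rS^krS^{-k})^d \rangle.$$
Putting $R = rS^{-1}$ identifies $C_1(a,b;d)$ with Coxeter's group~\cite{C}
$$(2,a,b;d) = \langle R,S \mid R^a,\ S^b,\ (RS)^2,\ (R^2S^2)^d \rangle,$$
which is symmetric in $a$ and $b$. We will deduce them from three results.

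\begin{theorem} \label{thcox}
Let $a,b \geq 3$ be odd and coprime.
\begin{enumerate}
\item $(2,a,b;1)$ is trivial, and if $b=3$ then so is $(2,a,b;3)$.
\item $(2,a,b;2)$ is trivial if and only if $3 \in \{a,b\}$ or
$\{a,b\} = \{5,7\}$.
\item If $15 \nmid d$, then $C_1(3,5;d)$ or $C_2(3,5;d)$ is trivial.
\end{enumerate}
\end{theorem}

In the next statement, $\D(a,b,\bar 1)$ means $\D(a,b)$.

\begin{theorem} \label{threal}
Let $a,b \geq 3$ be odd and coprime, and let $d \geq 1$. Suppose that
$C_k(a,b;d)$ is trivial for some $k$ with $k+1$ prime to $b$. Then
$\D(a,b,\bar d)$ has a group of weight one and is the base of infinitely
many Seifert fibred $2$-knot manifolds.
\end{theorem}

\begin{theorem} \label{thgrp}
Let $K$ be a non-trivial Montesinos knot. Then $\pi_1(S^4 \setminus P(K))$
has order two if and only if $K = K(2,p,q)$ for some odd coprime
$p,q \geq 3$ such that $(2,p,q;2)$ is trivial.
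\end{theorem}

\Pf (of Theorem~\ref{thknot}) Theorem~\ref{thcox} verifies the hypothesis of
Theorem~\ref{threal} for each orbifold listed. For the last assertion, suppose
that $B = \D(c_1,\dots,c_p)$ is aspherical, so that $p \geq 2$, and that its
group has weight one. The abelianization
$\Z/2 \oplus \Z/c_1 \oplus \dots \oplus \Z/c_p$ is cyclic, so the $c_i$ are
odd and pairwise coprime. Killing the reflection leaves
$\Z/c_1 * \dots * \Z/c_p$. Howie~\cite{Ho} proved that a free product of
three non-trivial cyclic groups never has weight one, so $p=2$. (This is
the argument of \cite{HH}.) \qed

\vspace{12pt}

\Pf (of Theorem~\ref{thplane}) A locally flat projective plane in $S^4$ is
topologically unknotted if and only if the fundamental group of its
complement has order two \cite{La,COP}. Now combine Theorem~\ref{thgrp}
with Theorem~\ref{thcox}(2). \qed

\vspace{12pt}

Section~\ref{secnot} collects the facts we need about Montesinos knots and
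their orbifolds. Sections~\ref{seccox}, \ref{secreal}, and \ref{secgrp}
contain the proofs of Theorems~\ref{thcox}, \ref{threal}, and \ref{thgrp},
in that order.

\section{Notation and Montesinos orbifolds} \label{secnot}

The normal closure of a set $X$ is written $\ncl{X}$. For a knot
$K \subset S^3$, we write $\pi$ for the knot group, $\mu$ for a meridian, and
$\lambda$ for the preferred longitude commuting with $\mu$. Recall that
$\lambda$ lies in the second derived subgroup $\pi''$. Let $O(K)$ be the
orbifold with underlying space $S^3$ and singular set $K$, of order two.
Its group is $\pi/\ncl{\mu^2}$, which contains the fundamental group of the
double branched cover with index two.

A Montesinos knot $K$ is made by placing rational tangles
$\beta_1/\alpha_1,\dots,\beta_n/\alpha_n$ from left to right in a ring, each
joined to the next by two horizontal strands. If $\alpha_i$ is odd, both
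strings of the $i$th tangle run from its left side to its right side. If
$\alpha_i$ is even, each string returns to the side on which it starts. We
have
$$\det K = \Bigl| \alpha_1 \cdots \alpha_n \sum_i \beta_i/\alpha_i \Bigr|.$$
If $n \leq 2$, then $K$ is trivial or two-bridge, and $\porb(O(K))$ is
dihedral of order $2 \det K$. A non-trivial Montesinos knot of determinant
one therefore has a description with $n \geq 3$ and with the
$\alpha_i \geq 2$ pairwise coprime. When $n=3$ it is
$K(\alpha_1,\alpha_2,\alpha_3)$, and the order of the $\alpha_i$ does not
matter.

The following facts are standard; see \cite{Mo}, \cite[Chapter 12]{BZ},
and \cite{BS}. The group of a Seifert fibred $3$-orbifold maps onto the
group of its base, and the kernel is the cyclic group generated by a
regular fibre. For a Montesinos knot, $O(K)$ is Seifert fibred over
$\D(\bar\alpha_1,\dots,\bar\alpha_n)$, and a regular fibre encircles a pair
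of horizontal strands.

When $n \geq 3$ and all $\alpha_i \geq 2$, the group of this base is the
Coxeter group
$$W = W(\alpha_1,\dots,\alpha_n) =
\langle s_1,\dots,s_n \mid s_i^2,\ (s_is_{i+1})^{\alpha_i} \rangle,$$
with indices modulo $n$. Each $D_i = \langle s_i,s_{i+1} \rangle$ is dihedral
of order $2\alpha_i$. Label every arc of the diagram with the image in $W$
of its Wirtinger generator. Then the two strands on the left of the $i$th
tangle are both labelled $s_i$, and the arcs inside that tangle are labelled
by reflections of $D_i$. We write $W^+$ for the subgroup of words of even
length.

\section{Proof of Theorem~\ref{thcox}} \label{seccox}

Throughout this section $a,b \geq 3$ are odd and coprime, and
$r_i = S^irS^{-i}$ for $i \in \Z/b$.

\begin{lemma} \label{leperf}
$C_k(a,b;d)$ is perfect. In particular, if it is solvable then it is trivial.
\end{lemma}

\Pf In the abelianization the order of $rS$ divides both $a$ and $2b$, so
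$rS=1$. The order of $r = S^{-1}$ then divides both $2$ and $b$. \qed

\vspace{12pt}

The next two lemmas concern groups known since Coxeter's work~\cite{C}.
We include direct proofs.

\begin{lemma} \label{le57}
$(2,5,7;2)$ is trivial.
\end{lemma}

\Pf We work in $C_1(7,5;2)$, where $S^5=1$ and $r_i$ commutes with $r_{i+1}$.
Put $g = r_0r_1 = g^{-1}$. Since $(rS)^7 = r_0r_1r_2r_3r_4r_0r_1S^7$, we have
\begin{equation} \label{eqS}
S^{-2} = g\,(r_2r_3r_4)\,g^{-1}.
\end{equation}
As $r_3$ commutes with $r_2$ and $r_4$, the fifth power of (\ref{eqS}) gives
$(r_2r_4)^5 = r_3$. Conjugating by a power of $S$ gives
\begin{equation} \label{eqfive}
(r_0r_2)^5 = r_1.
\end{equation}

Now set
$$X = gr_2g^{-1} = r_0r_2r_0, \qquad Z = gr_3g^{-1}, \qquad
Y = gr_4g^{-1} = r_1r_4r_1.$$
These elements have trivial squares, $Z$ commutes with $X$ and $Y$, and
$S^{-2} = XZY$. Hence $Z$ commutes with $S^{-2}$ and $X$ inverts it. Since $S$
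is a power of $S^{-2}$, the same holds for $S$. From $Y = ZXS^{-2}$ we obtain
$$r_2r_0r_2 = SYS^{-1} = ZXS^{-4} = ZXS,$$
and so $(r_0r_2)^3 = X \cdot r_2r_0r_2 = ZS$. Taking fifth powers and using
(\ref{eqfive}), we find $r_1 = Z$. The generators $r_1$ and $S$ therefore
commute, and Lemma~\ref{leperf} applies. \qed

\begin{lemma} \label{le59}
$(2,5,9;2)$ is not trivial.
\end{lemma}

\Pf In $\mathrm{SL}_2(\F_{19})$ take
$$r = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
S = \begin{pmatrix} 2 & 11 \\ 2 & 2 \end{pmatrix}.$$
The trace of $S$ is $4$, a root of $t^2+t-1$, so $S$ has order $5$. The trace
of $rS$ is $9$, a root of $t^3-3t+1$, so $rS$ has order $9$. The trace of $r$
is $0$, and that of $rSr^{-1}S^{-1}$ is $4^2+9^2-2 = 95 = 0$. These matrices
thus define a non-trivial homomorphism
$C_1(9,5;2) \to \mathrm{PSL}_2(\F_{19})$. \qed

\vspace{12pt}

For larger parameters we use a special case of Edjvet's classification.

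\begin{theorem}[\cite{E}] \label{thE}
If $5 \leq a \leq b$ and $(2,a,b;2)$ is finite, then either $a=5$ and
$b \leq 9$, or $(a,b) = (6,7)$.
\end{theorem}

\begin{thmC}
Let $a,b \geq 3$ be odd and coprime.
\begin{enumerate}
\item $(2,a,b;1)$ is trivial, and if $b=3$ then so is $(2,a,b;3)$.
\item $(2,a,b;2)$ is trivial if and only if $3 \in \{a,b\}$ or
$\{a,b\} = \{5,7\}$.
\item If $15 \nmid d$, then $C_1(3,5;d)$ or $C_2(3,5;d)$ is trivial.
\end{enumerate}
\end{thmC}

\Pf The group $C_1(a,b;1)$ is abelian, hence trivial.

In $C_1(a,3;d)$ the elements $r_0,r_1,r_2$ generate a normal subgroup with
cyclic quotient, and they satisfy $r_i^2 = (r_ir_j)^d = 1$. If $d=2$, this
subgroup is abelian. If $d=3$, it is a quotient of the Euclidean reflection
group $W(3,3,3)$, which is an extension of $\Z^2$ by a group of order six.
In both cases $C_1(a,3;d)$ is solvable, hence trivial. With
Lemma~\ref{le57}, this proves (1) and the ``if'' part of (2). Every other
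pair $\{a,b\}$ is covered by Lemma~\ref{le59} or Theorem~\ref{thE}, which
completes (2).

For (3), recall that $\langle r,S \mid r^2, S^5, (rS)^3 \rangle$ is the simple
group $A_5$. An isomorphism is given by $r = (0\,1)(2\,3)$ and
$S = (0\,1\,2\,3\,4)$. Then
$$r_0r_1 = (0\,1)(2\,3) \cdot (1\,2)(3\,4) \quad \mbox{and} \quad
r_0r_2 = (0\,1)(2\,3) \cdot (2\,3)(4\,0)$$
have orders $5$ and $3$. So $C_1(3,5;d)$ is trivial if $5 \nmid d$, and
$C_2(3,5;d)$ is trivial if $3 \nmid d$. \qed

\section{Proof of Theorem~\ref{threal}} \label{secreal}

Fix odd coprime $a,b \geq 3$ and $d \geq 1$, and let $B = \D(a,b,\bar d)$. This
is a hyperbolic orbifold, with group
$$\Gamma = \langle x,y,r \mid x^a,\ y^b,\ r^2,\ (r \cdot uru^{-1})^d \rangle,
\qquad u = xy.$$
Here $r$ and $uru^{-1}$ are the reflections meeting at the corner. When $d=1$
there is no corner, and the last relation says that $r$ commutes with $u$.
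The abelianization of $\Gamma$ is cyclic of order $N = 2ab$.

\begin{lemma} \label{leweight}
Suppose that $k+1$ is prime to $b$, and let $S$ be the generator of
$\langle y \rangle$ with $S^{k+1} = y$. Then
$\Gamma/\ncl{rxS} \cong C_k(a,b;d)$.
\end{lemma}

\Pf Use $S$ as a generator in place of $y$, and use the new relation to
eliminate $x = rS^{-1}$. The relation $x^a=1$ is equivalent to $(rS)^a=1$.
Since $u = rS^k$, we have $r \cdot uru^{-1} = S^krS^{-k}r$, which is conjugate
to $rS^krS^{-k}$. \qed

\vspace{12pt}

To pass from a normal generator to a $2$-knot, we perform surgery on the
mapping torus of a periodic map. This is a familiar way to make $2$-knots;
compare Plotnick~\cite{P} and Hillman~\cite{H}.

\begin{prop} \label{prreal}
If $\Gamma$ has weight one, then $B$ is the base of infinitely many Seifert
fibred $2$-knot manifolds.
\end{prop}

\Pf Let $e \geq 0$ be even, and let $J$ be the Montesinos link with the
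single tangle $(1+ed)/d$. Its determinant $1+ed$ is odd, so $J$ is a knot.
The orbifold $O(J)$ fibres over $\D(\bar d)$. Choose regular fibres $f_1$ and
$f_2$ over two interior points, and make them singular circles of orders
$a$ and $b$. The result is an orientable Seifert fibred orbifold $O$ with base
$B$. Its group $\Lambda$ maps onto $\Gamma$ with cyclic kernel.

The group $\Lambda$ is obtained from the group of the link
$J \cup f_1 \cup f_2$ by giving the three meridians orders $2$, $a$, and $b$.
So $H_1(\Lambda)$ is cyclic of order $N$, and
$H_1(\Lambda) \to H_1(\Gamma)$ is an isomorphism. Moreover, each local group
of $O$ injects into $H_1(\Lambda)$. The cover of $O$ corresponding to the
commutator subgroup $\Lambda'$ is therefore a closed orientable
$3$-manifold $Y$. The group $\Lambda$ acts on its universal cover
$\widetilde Y$, preserving orientation.

Let $w \in \Lambda$ be a lift of a normal generator of $\Gamma$. Then $w$
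generates $H_1(\Lambda)$. The group $\Lambda/\ncl{w}$ is cyclic, being
generated by the fibre, and has trivial abelianization. Thus $w$ normally
generates $\Lambda$. Let $\phi \colon \Lambda \to \Z/N$ be the abelianization,
normalized by $\phi(w)=1$, and put
$$\Pi = \{ (g,j) \in \Lambda \times \Z \, ; \, \phi(g) \equiv j \pmod N \}.$$
This group acts on $\widetilde Y \times \R$, with $j$ acting by translation.
The action is free, because the elements with $j=0$ lie in $\Lambda'$. The
quotient $M$ is the mapping torus of a deck transformation of $Y \to O$. It
is a closed orientable $4$-manifold with $\pi_1(M) = \Pi$ and $\chi(M)=0$.
Translation along $\R$ induces a circle action on $M$ without fixed points,
whose orbit orbifold is $O$. The composite $M \to O \to B$ is a Seifert
fibration with general fibre a torus.

We claim that $t = (w,1)$ normally generates $\Pi$. The projection
$\Pi \to \Lambda$ is onto, and its kernel is generated by the central element
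$(1,N)$. So $\Pi/\ncl{t}$ is cyclic. Surjectivity also shows that
$\Pi' = \Lambda' \times \{0\}$, which is the kernel of the projection
$\Pi \to \Z$. Hence $H_1(\Pi) \cong \Z$ is generated by $t$, and the claim
follows.

Replace a neighbourhood $S^1 \times D^3$ of an embedded loop representing $t$
by $D^2 \times S^2$. The new manifold is simply connected and has Euler
characteristic two. It is therefore a homotopy $4$-sphere, and is
homeomorphic to $S^4$ by Freedman's theorem~\cite{F}. The sphere
$\{0\} \times S^2$ is a locally flat $2$-knot on which surgery gives back $M$.

It remains to vary $e$. Let $\ell$ be a prime not dividing $2abd$. The
dihedral group of order $2\ell$ has trivial centre, so any epimorphism from
$\Pi$ onto it factors through $\Lambda$. It also kills the meridians of $f_1$
and $f_2$, whose orders are prime to $2\ell$, so it factors through
$\porb(O(J))$. The latter is a dihedral quotient of $\Pi$ of order $2(1+ed)$.
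Thus such an epimorphism exists if and only if $\ell$ divides $1+ed$. Each
$e$ gives finitely many such primes, and every $\ell$ occurs for some even
$e$. So there are infinitely many different groups $\Pi$. \qed

\vspace{12pt}

Lemma~\ref{leweight} and Proposition~\ref{prreal} together give

\begin{thmR}
Let $a,b \geq 3$ be odd and coprime, and let $d \geq 1$. Suppose that
$C_k(a,b;d)$ is trivial for some $k$ with $k+1$ prime to $b$. Then
$\D(a,b,\bar d)$ has a group of weight one and is the base of infinitely
many Seifert fibred $2$-knot manifolds.
\end{thmR}

\section{Proof of Theorem~\ref{thgrp}} \label{secgrp}

Let $K$ be a non-trivial Montesinos knot. By Litherland~\cite{Li}, the group
of the roll spin of $K$ is obtained from $\pi$ by making $\lambda$ central.
Connected sum with an unknotted projective plane adds the relation
$\mu^2=1$. So
$$E = \pi_1(S^4 \setminus P(K)) = \pi/\ncl{\mu^2,\ [\lambda,\pi]}.$$

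\begin{lemma} \label{ledet}
If $\det K \neq 1$, then $|E| > 2$.
\end{lemma}

\Pf The knot group maps onto a non-abelian dihedral group, with $\mu$ going
to a reflection. This map kills $\lambda$, since $\lambda \in \pi''$. \qed

\vspace{12pt}

From now on assume that $\det K = 1$. Thus $n \geq 3$ and the
$\alpha_i \geq 2$ are pairwise coprime. After a cyclic renumbering,
$\alpha_1,\dots,\alpha_{n-1}$ are odd. Base the longitude on a strand to the
left of the first tangle, directed into that tangle, and let $\bl$ be its
image in $W$. Since $\lambda$ is null-homologous, $\bl \in W^+$. Put
$$V = W/\ncl{\bl}.$$
There is an epimorphism $E \to V$. Its kernel is generated by the central
element $\lambda$ and the regular fibre, so it is abelian.

We first compute $\bl$. For odd $\alpha_i$, let
$m_i = (s_is_{i+1})^{(\alpha_i-1)/2}s_i$. This is the reflection of $D_i$ that
interchanges $s_i$ and $s_{i+1}$ by conjugation.

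\begin{lemma} \label{lelong}
\begin{enumerate}
\item If $\alpha_n$ is odd, then $\gamma = m_1 \cdots m_n$ commutes with $s_1$,
and $\bl = \gamma^2$.
\item If $\alpha_n = 2m$, put $\sigma = m_1 \cdots m_{n-1}$ and
$z = (s_ns_1)^m$. Then $\bl = \sigma g \sigma^{-1} g'$ with
$g,g' \in \{1,z\}$. If $m=1$, then $g = g' = z$.
\end{enumerate}
\end{lemma}

\Pf Up to a power of $s_1$, the element $\bl$ is the product of the labels
of the arcs that we pass under in going once around $K$. Split this product
into one factor for each passage through a tangle. If a passage through the
$i$th tangle starts with label $s$ and ends with label $s'$, its factor $g$
lies in $D_i$ and satisfies $g^{-1}sg = s'$. Replacing $g$ by $sg$ multiplies
the whole product on the left by $s_1$. As $\bl \in W^+$, it is enough to know
each factor up to this replacement.

If $\alpha_i$ is odd, then $\{s,s'\} = \{s_i,s_{i+1}\}$, and the centralizer of
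$s$ in $D_i$ is $\langle s \rangle$. So we may take $g = m_i$. When every
$\alpha_i$ is odd, the knot runs twice around the ring in the same direction.
This proves (1).

If $\alpha_n = 2m$, the knot runs through tangles $1,\dots,n-1$, turns back in
tangle $n$, runs through $n-1,\dots,1$, and turns back in tangle $n$ again.
For either passage through tangle $n$ we have $s'=s$, and the centralizer of
$s$ in $D_n$ is $\langle s,z \rangle$. So we may take the factor to be $1$
or $z$.

Finally, if $m=1$, we can draw tangle $n$ as a clasp followed by horizontal
half twists. All arcs of one string are labelled $s_n$, and all arcs of the
other are labelled $s_1$. The half twists are crossings of a string with
itself, and in the clasp each string passes under the other exactly once.
Both factors may therefore be taken to be $s_ns_1 = z$. \qed

\begin{prop} \label{prodd}
If $\alpha_n$ is odd, then $|V| > 2$.
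\end{prop}

\Pf Let $\F$ be an algebraic closure of $\F_2$, and let
$\langle \, , \rangle$ be the determinant form on $\F^2$. For $v \neq 0$, the
transvection $T_v(x) = x + \langle v,x \rangle v$ is an involution in
$\mathrm{SL}_2(\F)$, and the trace of $T_vT_{v'}$ is $\langle v,v' \rangle^2$.

For $i = 1,2,3$, let $\zeta_i \in \F$ be a primitive $\alpha_i$th root of unity.
Choose vectors $v_1,v_2,v_3$ and put $v_i = v_1$ for $i \geq 4$, in such a way
that
$$\langle v_i,v_{i+1} \rangle^2 = \zeta_i + \zeta_i^{-1} \neq 0
\qquad (i=1,2,3).$$
To do this, first choose a basis $v_1,v_2$ with the required pairing, and
then solve two linear equations for $v_3$. Now $T_{v_i}T_{v_{i+1}}$ has order
$\alpha_i$ for $i \leq 3$ and is trivial for $4 \leq i \leq n$. Hence
$s_i \mapsto T_{v_i}$ defines a representation of $W$ whose image has more
than two elements.

The centralizer of $T_{v_1}$ in $\mathrm{SL}_2(\F)$ consists of unipotent
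matrices, so it has exponent two. By Lemma~\ref{lelong}(1), it contains the
image of $\gamma$. The representation therefore kills $\bl = \gamma^2$. \qed

\vspace{12pt}

For three-strand pretzel knots, the quotient used in the next proof is due
to Mattman~\cite[Lemma 4.1]{Ma}.

\begin{prop} \label{preven}
If $\alpha_n = 2m$, and if $m \geq 2$ or $n \geq 4$, then $|V| > 2$.
\end{prop}

\Pf By Lemma~\ref{lelong}(2), $V$ maps onto $W/\ncl{z}$. This is
$W(\alpha_1,\dots,\alpha_{n-1},m)$ if $m \geq 2$, and
$W(\alpha_1,\dots,\alpha_{n-1})$ if $m=1$. In either case it is a Coxeter
group of rank at least three. \qed

\vspace{12pt}

This leaves $(\alpha_1,\alpha_2,\alpha_3) = (p,q,2)$. The groups $(2,a,b;d)$,
together with Edjvet's theorem, were applied to surgeries on pretzel knots
in \cite{Ma}, and $(2,p,q;2)$ appears in \cite{FIKMS} as a quotient of the
even surgeries on the $(-2,p,q)$ pretzel knot. Here we also need to control
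the kernel.

\begin{prop} \label{prtwo}
If $n=3$ and $(\alpha_1,\alpha_2,\alpha_3) = (p,q,2)$, then the image $V^+$ of
$W^+$ in $V$ maps onto $(2,p,q;2)$ with central cyclic kernel.
\end{prop}

\Pf Here $\sigma = m_1m_2$ and $s_3 = \sigma^{-1}s_1\sigma$. Since $s_1$
commutes with $s_3$, it also commutes with $\sigma s_1 \sigma^{-1}$.
Lemma~\ref{lelong}(2) gives
$$\bl = \sigma s_3s_1 \sigma^{-1} s_3s_1
= s_1 (\sigma s_1 \sigma^{-1}) s_3 s_1
= \sigma s_1 \sigma^{-2} s_1 \sigma.$$
So the relation $\bl = 1$ says that $\sigma^2$ commutes with $s_1$. Conjugating
by $\sigma$ shows that $\sigma^2$ then commutes with $s_3$. Conjugating by
$m_1$, which inverts $\sigma$, shows that it commutes with $s_2$. Thus
$\sigma^2$ is central in $V$, and
$V/\langle \sigma^2 \rangle = W/\ncl{\sigma^2}$.

Let $R = m_1s_2$ and $S = s_2m_2$. These are rotations in $D_1$ and $D_2$, with
$$R^2 = s_1s_2, \qquad S^2 = s_2s_3, \qquad RS = \sigma.$$
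Since $p$ and $q$ are odd, the usual presentation of the triangle group
$W^+$ can be rewritten as
$$W^+ = \langle R,S \mid R^p,\ S^q,\ (R^2S^2)^2 \rangle.$$
The normal closures of $\sigma^2$ in $W$ and in $W^+$ agree, because $m_1$
inverts $\sigma$. Hence
$V^+/\langle \sigma^2 \rangle = W^+/\ncl{(RS)^2} = (2,p,q;2)$. \qed

\begin{thmG}
Let $K$ be a non-trivial Montesinos knot. Then $\pi_1(S^4 \setminus P(K))$
has order two if and only if $K = K(2,p,q)$ for some odd coprime
$p,q \geq 3$ such that $(2,p,q;2)$ is trivial.
\end{thmG}

\Pf Suppose that $|E|=2$. Then $\det K = 1$ by Lemma~\ref{ledet}, and $|V|=2$.
Propositions~\ref{prodd} and \ref{preven} show that $K = K(2,p,q)$, and
Proposition~\ref{prtwo} shows that $(2,p,q;2)$ is trivial.

Conversely, suppose that $K = K(2,p,q)$ and that $(2,p,q;2)$ is trivial. By
Proposition~\ref{prtwo}, $V$ is solvable. Since $E \to V$ has abelian kernel,
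$E$ is solvable too. The subgroup of index two in $E$ is a quotient of
$\pi_1(\Sigma(2,p,q))$, so it is perfect. It is therefore trivial. \qed

\vspace{12pt}

\Rmk If the roll spin is replaced by the $j$-twist $l$-roll spin, the
element made central is $\mu^j\lambda^l$ \cite{Li}. For even $j$, the group of
the resulting projective plane maps onto $E$, and it equals $E$ when
$l = \pm 1$. So Theorem~\ref{thplane} holds for every even number of twists,
and its ``only if'' part then holds for every number of rolls as well.

\end{document}
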